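\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{Equations and Depth of Wachspress Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Wachspress coordinates of a convex polytope parametrize a projective
variety. Irving and Schenck showed that this variety is arithmetically
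Cohen--Macaulay for polygons, and Kohn and Ranestad asked what happens in higher
dimensions. We settle their problem for simple polytopes. If the facet
hyperplanes are in general position and the dimension is at most four, then the
coordinate ring is normal and Cohen--Macaulay. In every higher dimension there
is a combinatorial type whose general member has neither property. In dimension
three we give explicit generators for the prime ideal and compute the Hilbert
series. The Cohen--Macaulay property also fails for certain simple $3$-polytopes
in special position, and for an open set of non-simple $4$-polytopes.
\end{abstract}

\section{Introduction}

Rational barycentric coordinates on polygons were introduced by Wachspress
\cite{Wac} for use in the finite element method. Warren \cite{War} extended them
to all convex polytopes. Unless the polytope is a simplex, these coordinates
satisfy nonlinear relations. Garcia-Puente and Sottile \cite{GS} proposed to
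study the projective variety that the relations define.

Let $P$ be a simple polytope of dimension $d\geq 2$ with $n$ facets and $N$
vertices. We place $P$ in the chart $x_0=1$ of $\PP^d$. Its facets are given by
linear forms $\ell_1,\ldots,\ell_n$ in $x_0,\ldots,x_d$ that are nonnegative on
$P$. Let $\Delta$ be the simplicial complex of all sets of facets with nonempty
intersection. The maximal faces $\sigma$ of $\Delta$ correspond to the vertices
$v_\sigma$ of $P$. We set
\[
 w_\tau \;=\; \prod_{i\notin\tau}\ell_i \qquad\text{for } \tau\in\Delta .
\]
The $N$ forms $w_\sigma$ have degree $e=n-d$. The \emph{Wachspress variety}
$W\subset\PP^{N-1}$ is the closure of the image of the rational map they define.
Its homogeneous coordinate ring is $R=\CC[w_\sigma]$, graded so that each
$w_\sigma$ has degree one. We call $W$ \emph{arithmetically Cohen--Macaulay}
(ACM) if $R$ is Cohen--Macaulay. We say that $P$ is \emph{in general position}
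if any $d+1$ of the forms $\ell_i$ are linearly independent.

\begin{example}[$d=2$, $n=4$]
For a quadrilateral, the parametrization is
\[
 (z_{12}:z_{23}:z_{34}:z_{14})
 \;=\;(\ell_3\ell_4:\ell_1\ell_4:\ell_1\ell_2:\ell_2\ell_3).
\]
Hence $W$ is the quadric $z_{12}z_{34}=z_{23}z_{14}$. The map blows up the two
points where opposite sides meet, and it contracts the line through them.
\end{example}

Irving and Schenck \cite{IS} treated polygons. They proved that $W$ is ACM and
that its ideal is generated by explicit quadrics and cubics. Kohn and Ranestad
\cite{KR} studied polytopes in general position in any dimension. They described
the base locus and the inverse of the parametrization, and for $d=3$ they found
the degree and sectional genus of $W$. They also checked by computer that $W$ is
ACM for general polytopes of nine three-dimensional combinatorial types. In
\cite[Problem~3]{KR} they ask whether this holds for every type of simple
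$3$-polytope, and what happens for simple polytopes of higher dimension and for
non-simple polytopes.

We show that the answer for simple polytopes changes between dimensions four and
five. \emph{The Wachspress variety of a general simple $d$-polytope is ACM for
all combinatorial types if and only if $d\leq 4$.} The same statement holds for
projective normality.

Here is an outline. Section~\ref{sec2} describes the blow-up of the base locus.
In Section~\ref{sec3} we use the faces of $P$ to compute the cohomology of all
powers of the base ideal. This gives generators for the prime ideal of $W$ when
$d\leq3$ (Theorem~\ref{thm:equations}). Section~\ref{sec4} contains the positive
answer for $d\le 4$ (Theorem~\ref{thm:acm}) and the Hilbert series for $d=3$.
The counterexamples for $d\geq5$ are Theorems~\ref{thm:five} and~\ref{thm:six}.
Section~\ref{sec6} shows that general position is needed already for $d=3$, and
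it gives a negative answer for non-simple polytopes in each dimension $d\geq4$.
Non-simple $3$-polytopes are left open; see Section~\ref{sec7}.

\section{Blow-Ups}\label{sec2}

Let $\cI$ be the ideal sheaf on $\PP^d$ generated by the $w_\sigma$. Its blow-up
$B$ is the closure of the graph of the parametrization. We have projections
$\pi:B\to\PP^d$ and $\varphi:B\to W$, and a line bundle
\[
 L\;=\;\varphi^*\cO_W(1)\;=\;\cI\cO_B\otimes\pi^*\cO(e).
\]
Let $c_\sigma>0$ be the absolute value of the determinant of the gradients of
the $\ell_i$, $i\in\sigma$, with respect to $x_1,\ldots,x_d$. The linear
precision of Wachspress coordinates \cite{War,WSHD} is the identity
\begin{equation}\label{eq:precision}
 \frac{(x_1,\ldots,x_d)}{x_0}\;=\;\frac1q\sum_\sigma c_\sigma w_\sigma v_\sigma,
 \qquad\text{where}\quad q=\sum_\sigma c_\sigma w_\sigma .
\end{equation}
Thus $\varphi$ is birational, and it is an isomorphism over the open set
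$U=\{\sum c_\sigma z_\sigma\neq0\}\subset W$.

For $p\in\PP^d$ we write $T(p)=\{i:\ell_i(p)=0\}$. For a set $T$ of facets, let
$\Delta_T$ be the subcomplex of $\Delta$ induced on $T$. To a simplicial complex
$\Gamma$ with vertex set $T$ we associate the monomial ideal
\[
 J_\Gamma\;=\;\Bigl\langle\,\prod_{i\in T\setminus\tau}y_i\;:\;\tau\in\Gamma
 \Bigr\rangle\;\subset\;\CC[\,y_i:i\in T\,].
\]
Near $p$, the sheaf $\cI$ is obtained from $J_\Gamma$, with
$\Gamma=\Delta_{T(p)}$, by substituting $\ell_i$ for $y_i$. If $P$ is in general
position, then $|T(p)|\leq d$, and these $\ell_i$ are part of a system of affine
coordinates. In that case $B$ is locally the product of an affine space with the
toric blow-up of $J_\Gamma$.

\begin{lemma}\label{lem:monomial}
If $|T|\leq3$, then $\Sym^k J_\Gamma=J_\Gamma^k$ for all $k$. If $|T|\leq4$,
then all powers of $J_\Gamma$ are integrally closed.
\end{lemma}

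\begin{proof}
For $|T|\leq3$, the ideal $J_\Gamma$ is the unit ideal, a complete intersection,
or $\langle y_2y_3,y_1y_3,y_1y_2\rangle$. The first assertion is standard in the
first two cases. In the third, the symmetric algebra is the four-dimensional
complete intersection $y_1z_1=y_2z_2=y_3z_3$. The locus where two of the $y_i$
vanish has dimension three, so this algebra has no torsion.

For the second assertion, let $K(\Gamma)$ be the convex hull of the indicator
vectors of all faces of $\Gamma$. Given a monomial $y^a$, put
$u_i=\max(k-a_i,0)$. Then $y^a$ is integral over $J_\Gamma^k$ if and only if
$u\in kK(\Gamma)$. It lies in $J_\Gamma^k$ if and only if $u$ is a sum of $k$
indicator vectors of faces. We must show that the first condition on $u$ implies
the second. We allow elements of the ground set that are not vertices.

Suppose the ground set is $\{1,2,3\}$. By inspection, $K(\Gamma)$ is defined by
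integer bounds on the coordinates, an integer bound on $u_1+u_2+u_3$, and the
inequalities $u_i+u_j\leq1$ for the non-edges $ij$. The latter are redundant if
$\Gamma$ has no edge. So at most two sums $u_i+u_j$ are needed. After reordering
the coordinates, the ones in each row of the constraint matrix are consecutive.
Hence that matrix is totally unimodular. The polytope
$K(\Gamma)\cap(u-(k-1)K(\Gamma))$ contains $u/k$, so it contains a lattice
point. We subtract this point from $u$ and use induction on $k$.

Now let the ground set be $\{1,2,3,4\}$. Let $\Gamma_1\subseteq\Gamma_0$ be the
link and the deletion of $4$, and put $u'=(u_1,u_2,u_3)$. We may assume $u_4>0$.
The polytope
\[
 u_4K(\Gamma_1)\;\cap\;\bigl(u'-(k-u_4)K(\Gamma_0)\bigr)
\]
is nonempty. Again at most two sums $u_i+u_j$ are needed to define it. Indeed,
an edge of $\Gamma_1$ is also an edge of $\Gamma_0$, and if $\Gamma_1$ has no
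edge then it needs no such sum. So this polytope contains a lattice point. We
finish by applying the previous case to $\Gamma_1$ and $\Gamma_0$.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $P$ be in general position and $d\leq4$. Then $B$ is normal with rational
singularities, and $H^i(B,L^k)=H^i(\PP^d,\cI^k(ke))$ for all $i$ and all
$k\geq0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:monomial}, the local models of $B$ are normal toric varieties.
These have rational singularities \cite[Theorem 11.4.2]{CLS}. The same lemma
gives $\pi_*L^k=\cI^k(ke)$. The fans have convex support and $L$ is globally
generated. Hence $R^i\pi_*L^k=0$ for $i>0$, by Demazure vanishing
\cite[Theorem 9.2.3]{CLS}.
\end{proof}

\section{Syzygies}\label{sec3}

Let $G$ be the free graded-commutative $\CC$-algebra with one generator $z_F$
for each nonempty face $F$ of $P$, including $P$ itself. The generator $z_F$ has
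\emph{weight} one and \emph{homological degree} $\dim F$. Generators of odd
homological degree anticommute, and the others are central. We write $G_j^k$ for
the part of weight $k$ and homological degree $j$. In homological degree zero we
have the coordinate ring $\CC[z_\sigma]$ of $\PP^{N-1}$.

Orient the faces of $P$, with all vertices positive. For a facet $F'$ of a face
$F$, let $[F:F']=\pm1$ be the incidence number. Exactly one facet of $P$
contains $F'$ but not $F$; call its linear form $\ell_{F,F'}$. We define odd
derivations $D_0,\ldots,D_d$ of $G$ by
\begin{equation}\label{eq:D}
 \sum_{i=0}^d x_i\,D_i(z_F)\;=\;\sum_{F'}\,[F:F']\,\ell_{F,F'}\,z_{F'} .
\end{equation}
The right-hand side is zero if $F$ is a vertex. The operator $D=\sum x_iD_i$
satisfies $D^2=0$, so the $D_i$ anticommute. For each $k$ we obtain a complex of
sheaves on $\PP^d$:
\[
 \cG^k:\qquad\cdots\xrightarrow{\;D\;}G_2^k\otimes\cO(-2)\xrightarrow{\;D\;}
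 G_1^k\otimes\cO(-1)\xrightarrow{\;D\;}G_0^k\otimes\cO .
\]
Let $\cH_j^k$ be its homology sheaves. The substitution
$z_\sigma\mapsto w_\sigma$ induces a surjection
\begin{equation}\label{eq:aug}
 \cH_0^k\;\longrightarrow\;\cI^k(ke).
\end{equation}

The complex $\cG^1$ is a cellular complex in the sense of \cite{BS} and
\cite[Chapter~4]{MS}, and $\cG^k$ is its $k$-th symmetric power \cite{Wey}.
Symmetric algebras are a standard tool in implicitization \cite{BJ}. Our
complexes need not be acyclic. As in \cite{GLP}, it is enough that their homology
has small support.

\begin{lemma}\label{lem:local}
Suppose that the forms $\ell_i$ with $i\in T=T(p)$ are linearly independent. If
$|T|\leq3$, then \eqref{eq:aug} is an isomorphism at $p$. If $|T|\leq2$, then
$\cH_j^k$ vanishes at $p$ for all $j\geq1$.
\end{lemma}

\begin{proof}
After rescaling its generators by units at $p$, the complex $\cG^1$ is the
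cellular complex of $P$ in which the face corresponding to $\tau\in\Delta$ has
the label $\prod_{i\in T\setminus\tau}\ell_i$. Consider a monomial with support
$T\setminus T'$. The faces whose labels divide it are those contained in all
facets indexed by $T'$. Their union is a face of $P$ or is empty. By the
acyclicity criterion in \cite[Proposition 1.2]{BS}, the complex $\cG^1$ resolves
$\cI(e)$ at $p$. Hence $\cH^k_0=\Sym^k(\cI(e))$ at $p$, and the first assertion
follows from Lemma~\ref{lem:monomial}.

If $|T|\leq2$, then $\cI_p$ is the unit ideal or is generated by two
coordinates. So $\cG^1$ is locally homotopy equivalent to $\cO$ or to the Koszul
complex $\cO\to\cO^2$. The $k$-th tensor power of this equivalence is a
quasi-isomorphism that commutes with the symmetric group. In characteristic zero
it induces a quasi-isomorphism of symmetric powers. The $k$-th symmetric power
of $\cO\to\cO^2$ is the injective map $\Sym^{k-1}\cO^2\to\Sym^k\cO^2$.
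\end{proof}

\begin{proposition}\label{prop:powers}
Let $P$ be in general position with $d\leq4$, or let $P$ be any simple
$3$-polytope. For all $k\geq0$ and $i>0$,
\[
 H^0(\PP^d,\cI^k(ke))=R_k\qquad\text{and}\qquad H^i(\PP^d,\cI^k(ke))=0 .
\]
\end{proposition}

\begin{proof}
Any three of the $\ell_i$ are linearly independent. Otherwise one of them would
be a nonnegative combination of the other two, and it would not define a facet.
So, under either hypothesis, Lemma~\ref{lem:local} shows that the kernel of
\eqref{eq:aug} has finite support, and that $\cH_j^k$ is supported in dimension
at most $d-3\leq1$ for $j\geq1$.

We compute the hypercohomology of $\cG^k$ in two ways. In the first spectral
sequence, the term $G_j^k\otimes H^r(\cO(-j))$ has total degree $r-j$. It
vanishes unless $r=j=0$, or $r=d$ and $j\geq d+1$. Hence $\HH^i(\cG^k)=0$ for
$i>0$, and there is an exact sequence
\begin{equation}\label{eq:transgression}
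 G_{d+1}^k\otimes H^d(\cO(-d-1))\;\xrightarrow{\;\delta\;}\;G_0^k
 \;\longrightarrow\;\HH^0(\cG^k)\;\longrightarrow\;0 .
\end{equation}
In the second spectral sequence, the term $H^i(\cH^k_j)$ has total degree $i-j$.
The differentials leaving $H^i(\cH_0^k)$ land in subquotients of
$H^{i+j+1}(\cH_j^k)$ with $j\geq1$. These groups are zero, because
$i+j+1\geq2$. Therefore the first of the two maps
\begin{equation}\label{eq:edge}
 \HH^i(\cG^k)\;\longrightarrow\;H^i(\cH_0^k)\;\longrightarrow\;H^i(\cI^k(ke))
\end{equation}
is surjective for all $i\geq0$. So is the second, since the kernel of
\eqref{eq:aug} has finite support. This proves the vanishing. It also shows that
$G_0^k=\CC[z_\sigma]_k$ maps onto $H^0(\cI^k(ke))$.
\end{proof}

We next make the map $\delta$ explicit. Composing the differentials of a linear
complex is a device familiar from the construction of resultants in \cite{ESW}.

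\begin{theorem}\label{thm:equations}
Let $P$ be in general position and $d\leq3$. The prime ideal of $W$ is generated
by the forms
\[
 D_0D_1\cdots D_d\,(z_{F_1}z_{F_2}\cdots z_{F_k}),
\]
where $F_1,\ldots,F_k$ are faces of $P$ of positive dimension with
$\sum\dim F_i=d+1$.
\end{theorem}

\begin{proof}
For $d\leq3$, the map \eqref{eq:aug} is an isomorphism, and $\cH^k_j$ has finite
support for $j\geq1$. So both maps in \eqref{eq:edge} are bijective for $i=0$.
Hence the image of $\delta$ is the degree $k$ part of the ideal of $W$.

Consider the Koszul complex of $x_0,\ldots,x_d$. Its term in homological degree
$j$ is $\bigwedge^{d+1-j}\CC^{d+1}\otimes\cO(-j)$, and its differential is left
multiplication by $\sum x_i\varepsilon_i$, where the $\varepsilon_i$ are the
standard basis vectors. For $g\in G_{d+1}^k$, the rule
\[
 \varepsilon_{i_1}\wedge\cdots\wedge\varepsilon_{i_r}\;\longmapsto\;
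 D_{i_1}\cdots D_{i_r}(g)
\]
defines a morphism from this complex to $\cG^k$. The Koszul complex is exact on
$\PP^d$, so its own map $\delta$ is an isomorphism of one-dimensional spaces. By
naturality, the map $\delta$ in \eqref{eq:transgression} is a nonzero multiple
of $D_0\cdots D_d$. Finally, the $D_i$ are linear over $\CC[z_\sigma]$, so only
monomials $g$ without vertex variables are needed.
\end{proof}

\begin{example}[$d=2,3$]
For a polygon we get one quadric for each edge and one cubic determinant for
each triple of edges; compare \cite{IS}. For a $3$-polytope there are four
families. Two facets, possibly equal, give a quadric. An edge together with $P$
gives a quadric. Two edges and a facet give a cubic. Four edges $E_0,\ldots,E_3$
give the quartic $\pm\det\bigl(D_i(z_{E_j})\bigr)$.
\end{example}

\section{Dimension at Most Four}\label{sec4}

We can now answer the question of Kohn and Ranestad in dimensions three and
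four.

\begin{theorem}\label{thm:acm}
Let $P$ be a simple polytope in general position, of dimension $d\leq4$. Then
$R$ is normal and Cohen--Macaulay, and $W$ has rational singularities. The
Castelnuovo--Mumford regularity of $R$ is at most $d$. In particular, the ideal
of $W$ is generated in degrees at most $d+1$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:toric} and Proposition~\ref{prop:powers} give
\begin{equation}\label{eq:vanishing}
 H^0(B,L^k)=R_k\quad\text{and}\quad H^i(B,L^k)=0\qquad\text{for }k\geq0,\ i>0 .
\end{equation}
Thus $R$ is the section ring of a line bundle on a normal variety, so it is
normal. For large $k$ we have
$H^i(B,L^k)=H^0\bigl(W,(R^i\varphi_*\cO_B)(k)\bigr)$. Hence \eqref{eq:vanishing}
implies
\begin{equation}\label{eq:push}
 \varphi_*\cO_B=\cO_W\qquad\text{and}\qquad R^i\varphi_*\cO_B=0
 \quad\text{for }i>0 .
\end{equation}
Let $X\to B$ be a resolution of singularities. Since $B$ has rational
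singularities, \eqref{eq:push} shows that $W$ has them too, and that
\[
 H^i(W,\cO_W(k))\;=\;H^i(B,L^k)\;=\;H^i(X,L^k)\qquad\text{for all $i$ and $k$}.
\]
The pullback of $L$ to $X$ is nef and big. By Kawamata--Viehweg vanishing, these
groups are zero for $k<0$ and $i<d$. Together with \eqref{eq:vanishing}, this
shows that $W$ has no intermediate cohomology. So the normal ring $R$ is
Cohen--Macaulay. Its top local cohomology module vanishes in all degrees
$k\geq0$, again by \eqref{eq:vanishing}. This gives the regularity bound.
\end{proof}

It follows that the Hilbert series of $R$ has the form
$(h_0+h_1s+\cdots+h_ds^d)/(1-s)^{d+1}$.

\begin{corollary}
In the setting of Theorem~\ref{thm:acm} we have $h_d=\binom{n-d-1}{d}$, so the
regularity equals $d$ whenever $n>2d$. For $d=3$, let $t$ be the number of
triples of facets that meet pairwise but have no common point. Then
\[
 (h_0,h_1,h_2,h_3)\;=\;
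 \Bigl(1,\;\;2n-8,\;\;\tfrac12(n-4)(3n-17)+t,\;\;\tbinom{n-4}{3}\Bigr).
\]
\end{corollary}

\begin{proof}
We have $h_d=\dim H^d(W,\cO_W(-1))=\dim H^0(X,\omega_X\otimes L)$. The
pushforward of $\omega_X\otimes L$ to $\PP^d$ is the multiplier ideal of $\cI$,
twisted by $\cO(e-d-1)$. By \cite{How}, the multiplier ideal of a monomial ideal
is trivial if $(1,\ldots,1)$ is interior to its Newton polyhedron. This holds
for $J_\Gamma$, because the exponent vectors given by the vertices of $\Gamma$
have the average $(1-1/|T|)\cdot(1,\ldots,1)$. Hence $h_d=\binom{e-1}{d}$.

Let $d=3$. The $N=2n-4$ forms $w_\sigma$ are linearly independent, as one sees
by evaluating them at the vertices. So $h_1=2n-8$. The number $t$ counts the
isolated points of the base locus. Combining the two degree formulas in
\cite[Proposition 1.15]{KR} gives
$\deg W=t+2+\frac16(n-3)(n-5)(n+2)$. Since $\deg W=\sum h_i$, this determines
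$h_2$.
\end{proof}

\begin{example}[$d=3$, $n=8$]
A hexagonal prism, perturbed into general position, has $t=0$ and
$h=(1,8,14,4)$. Its Wachspress threefold has degree $27$ in $\PP^{11}$ and lies
on exactly $22$ independent quadrics.
\end{example}

\section{Dimension Five and Beyond}\label{sec5}

Normal domains and Cohen--Macaulay domains both satisfy Serre's condition
$(S_2)$. For a Noetherian domain, this condition says that the ring is the
intersection of its localizations at primes of height one. We shall show that it
can fail for $R$ as soon as $d\geq5$.

Our examples are built by truncating faces of $P$. This preserves simplicity and
acts on $\Delta$ by stellar subdivision. Recall that the subdivision at
$\rho\in\Delta$ with new vertex $b$ replaces each maximal face
$\sigma\supseteq\rho$ by the faces $(\sigma\setminus\{j\})\cup\{b\}$ for
$j\in\rho$. The realizations of a simple type form an open subset of
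$\RR^{n(d+1)}$. A statement holds for \emph{general} $P$ if it holds outside a
proper algebraic subset. General polytopes are in general position.

For $|T|\leq d$, let $\Lambda_T\subset\PP^d$ be the linear space defined by the
$\ell_i$ with $i\in T$. For a maximal face $\tau$ of $\Delta_T$ we put
\[
 q_{T,\tau}\;=\;\sum_{\sigma\supseteq\tau}c_\sigma
 \prod_{i\notin\sigma\cup T}\ell_i .
\]
The summands of $q$ in \eqref{eq:precision} with $\sigma\cap T=\tau$ add up to
$q_{T,\tau}\prod_{i\in T\setminus\tau}\ell_i$.

\begin{lemma}\label{lem:q}
For general $P$, no form $q_{T,\tau}$ vanishes identically on $\Lambda_T$.
Moreover, every prime divisor of $W$ that lies in a coordinate hyperplane
meets $U$.
\end{lemma}

\begin{proof}
The form $q_{T,\tau}$ is positive on the relative interior of the face of $P$
given by $\tau$. So it is nonzero on $\Lambda_\tau$. It does not depend on the
forms $\ell_i$ with $i\in T\setminus\tau$. Varying those forms makes $\Lambda_T$
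a general subspace of $\Lambda_\tau$. This proves the first assertion.

Let $Z\subset W$ be a prime divisor in a coordinate hyperplane. Choose a prime
divisor $Z'$ on the normalization of $B$ that maps onto $Z$, and let $\nu$ be
its valuation. Then $Z'$ is a component of the preimage of
$\{\ell_1\cdots\ell_n=0\}$. It is therefore torus-invariant in the local toric
models. This means that $\nu$ is centered at some $\Lambda_T$ and is a monomial
valuation in the $\ell_i$, $i\in T$, with positive weights. If $\nu(w_\sigma)$
is minimal, then $\sigma\cap T$ is a maximal face of $\Delta_T$. Distinct
maximal faces give distinct monomials, and their coefficients
$q_{T,\tau}|_{\Lambda_T}$ in $q$ are nonzero. Hence
$\nu(q)=\min_\sigma\nu(w_\sigma)$. So $\sum c_\sigma z_\sigma$ does not vanish
on $Z$.
\end{proof}

We begin with the product of a square and a tetrahedron. Label the facets coming
from the square cyclically by $1,2,3,4$, and the others by $a_1,a_2,a_3,a_4$.
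For $i=1,2,3,4$, in this order, subdivide $\Delta$ at $\{1,2,a_i\}$ with a new
vertex $b_i$. The result is a type of simple $5$-polytopes with $12$ facets.

\begin{theorem}\label{thm:five}
For a general polytope of this type, $R$ is neither normal nor Cohen--Macaulay.
\end{theorem}

\begin{proof}
We record three properties of $\Delta$. The pairs $\{1,3\}$ and $\{2,4\}$ are
not faces. No face contains $1$, $2$ and some $a_i$. No face contains some $b_i$
together with $3$ or $4$. Write $\alpha_i$ and $\beta_i$ for the linear forms of
$a_i$ and $b_i$, and put $\alpha=\prod\alpha_i$ and $\beta=\prod\beta_i$. We
consider the following form of degree $2e=14$:
\[
 f\;=\;\ell_1\ell_2\ell_3\ell_4\cdot\alpha_2\alpha_3\alpha_4\cdot
 \beta_2\beta_3\beta_4\cdot\beta .
\]

\emph{Step 1: $f$ is a section of $\cI^2(14)$.} In each row of the following
table, $\tau$ and $\tau'$ are faces of $\Delta$, and $\ell f=w_\tau w_{\tau'}$:
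\[
\begin{array}{c|c|c}
 \ell&\tau&\tau'\\ \hline
 \ell_1&\{3,4,a_1,a_2,a_3\}&\{2,a_1,a_4,b_1\}\\
 \ell_2&\{3,4,a_1,a_2,a_3\}&\{1,a_1,a_4,b_1\}\\
 \ell_3&\{1,4,a_1,a_2,a_3\}&\{2,a_1,a_4,b_1\}\\
 \ell_4&\{2,3,a_1,a_2,a_3\}&\{1,a_1,a_4,b_1\}\\
 \beta_1&\{2,3,a_1,a_2,a_3\}&\{1,4,a_1,a_4\}
\end{array}
\]
So $f$ lies in $\cI^2$ away from the common zero of these five linear forms. At
that point, $f$ is a unit times $w_{\{1,2,b_1\}}w_{\{3,4\}}$, which also lies in
$\cI^2$. In particular, $f\in H^0(B,L^2)$.

\smallskip
\emph{Step 2: $f$ is not in $R_2$.} Let $T=\{1,2,3,4\}$, and let
$\mathfrak a=\langle\ell_1,\ldots,\ell_4\rangle$ be the ideal of the line
$\Lambda_T$. Every $w_\sigma$ lies in $\mathfrak a^2$. For $g\in\mathfrak a^4$,
let $\kappa(g)$ be the coefficient of $\ell_1\ell_2\ell_3\ell_4$ in the class of
$g$ modulo $\mathfrak a^5$. This is a binary form on $\Lambda_T$.

If $\kappa(w_\sigma w_{\sigma'})\neq0$, then $\sigma\cap T$ and $\sigma'\cap T$
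are complementary edges. If they are $\{1,2\}$ and $\{3,4\}$, then
$\alpha\beta$ divides $w_\sigma w_{\sigma'}$. If they are $\{2,3\}$ and
$\{1,4\}$, then $\beta^2$ divides it. So $f\in R_2$ would give an identity on
$\Lambda_T$ of the form
\[
 \alpha_2\alpha_3\alpha_4\,\beta_2\beta_3\beta_4\;=\;g_1\alpha+g_2\beta
\]
with binary quadrics $g_1,g_2$. By general position, the eight forms
$\alpha_i,\beta_i$ have distinct zeros on $\Lambda_T$. Thus
$\beta_2\beta_3\beta_4$ divides $g_1$ and $\alpha_2\alpha_3\alpha_4$ divides
$g_2$. This forces $g_1=g_2=0$, a contradiction.

\smallskip
\emph{Step 3: $\varphi$ is an isomorphism outside a subset of codimension at
least two in $W$.} If $\rho\cup\{i\}$ and $\rho\cup\{j\}$ are maximal faces with
$i,j\notin\rho$, then $\ell_i/\ell_j=z_{\rho\cup\{j\}}/z_{\rho\cup\{i\}}$ on
$W$. The link of $\{a_1,a_2,a_3\}$ in $\Delta$ is the pentagon $1,b_1,2,3,4$.
The link of $\{a_2,a_3,a_4\}$ is the pentagon $1,b_2,2,3,4$. Hence all ratios of
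the six independent forms $\ell_1,\ldots,\ell_4,\beta_1,\beta_2$ are Laurent
monomials in the $z_\sigma$. So $\varphi$ is an isomorphism over the set where
all $z_\sigma$ are nonzero. It is also an isomorphism over $U$. By
Lemma~\ref{lem:q}, every prime divisor of $W$ meets one of these two open sets.

\smallskip
By Steps 1 and 3, the rational section $f$ of $\cO_W(2)$ is regular at the
generic point of every prime divisor of $W$. Hence the homogeneous ideal
$\{r\in R: rf\in R\}$ lies in no prime of height one. It is a proper ideal by
Step~2. Thus $R$ violates $(S_2)$.
\end{proof}

From dimension six on there is a local obstruction.

\begin{theorem}\label{thm:six}
For every $d\geq6$ there is a type of simple $d$-polytopes such that, for
general $P$, some local ring of $W$ is neither normal nor Cohen--Macaulay. Hence
$R$ has neither property.
\end{theorem}

\begin{proof}
Choose a set $T$ of six facets of the $d$-simplex, and label them by the pairs
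$ij$ in $\{1,2,3,4\}$. Let $\tau_i\subset T$ consist of the three pairs that
avoid $i$. These four triples form the clutter $Q_6$ of \cite{Sey}. Let $\Gamma$
be the complex they generate. Subdivide the boundary of the dual simplex at the
minimal non-faces of $\Gamma$, one after the other. The resulting type has
$\Delta_T=\Gamma$.

The ideal $J_\Gamma$ is generated by the four algebraically independent
monomials $m_i=\prod_{j\neq i}y_{ij}$. Put $t_i=m_i/m_1$. One chart of its
blow-up has the six-dimensional coordinate ring
\[
 A\;=\;\CC[\,y_{12},\ldots,y_{34},\,t_2,t_3,t_4\,].
\]
We grade $A$ by $\deg y_{ij}=1$ and $\deg t_i=0$. Then $A_0=\CC[t_2,t_3,t_4]$.
The ideal $\mathfrak p=A_{>0}$ is generated by the $y_{ij}$, and it is prime of
height three. The rational function $g=m_1^{-2}\prod y_{ij}$ has degree zero and
satisfies
\[
 g^2=t_2t_3t_4\qquad\text{and}\qquad y_{ij}\,g=y_{kl}\,t_it_j
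 \quad\text{for }\{i,j,k,l\}=\{1,2,3,4\}.
\]
Thus $\mathfrak pg\subset A$. Suppose $rg\in A$ for some $r\notin\mathfrak p$.
Taking components of degree zero, we find $g\in\CC(t_2,t_3,t_4)$. This is
impossible, since $t_2t_3t_4$ is not a square. So $A_{\mathfrak p}$ violates
$(S_2)$.

Near a general point of $\Lambda_T$, the corresponding chart of $B$ is an open
subset of $\operatorname{Spec}A\times\CC^{d-6}$. It violates $(S_2)$ at every
point of the subvariety defined by $\mathfrak p$. The restriction of $q/m_1$ to
that subvariety is $\sum_i t_i\,q_{T,\tau_i}|_{\Lambda_T}$, which is nonzero by
Lemma~\ref{lem:q}. So the subvariety meets $\varphi^{-1}(U)$, where $\varphi$ is
an isomorphism.
\end{proof}

\section{Special Polytopes}\label{sec6}

We now turn to polytopes that are not in general position. First we show that
this hypothesis cannot be removed from Theorem~\ref{thm:acm}.

\begin{proposition}
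There is a simple $3$-polytope with $14$ facets whose Wachspress variety is not
ACM.
\end{proposition}

\begin{proof}
Take a right prism over a general octagon. Cut off every second vertical edge by
a plane that is not vertical. The vertical point at infinity $p$ lies on exactly
eight facet planes, and $\Delta_{T(p)}$ consists of four disjoint edges. Let
$\gamma_1,\ldots,\gamma_4$ be the products of the corresponding pairs of linear
forms. These are quadratic forms in three local coordinates at $p$. The ideal
$\cI_p$ is generated by the four sextics $\gamma_1\gamma_2\gamma_3\gamma_4/
\gamma_i$. Hence the fiber $Y=\pi^{-1}(p)$ is the closure of the image of
\[
 (1/\gamma_1:1/\gamma_2:1/\gamma_3:1/\gamma_4)\;:\;\PP^2\dashrightarrow\PP^3 .
\]
A general web of conics is spanned by its singular members, so four general line
pairs span a general web. Such a web maps $\PP^2$ birationally onto its image.
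Our map differs from that one by a Cremona transformation, so it is birational
onto $Y$. It has $24$ reduced base points. Thus $Y$ is a surface of degree
$36-24=12$ in $\PP^3$, and $H^2(Y,\cO_Y)\neq0$.

The fibers of $\pi$ have dimension at most two, so $R^2\pi_*\cO_B$ maps onto
$H^2(Y,\cO_Y)$. Outside finitely many points, $\pi$ is the blow-up of a smooth
curve. Hence $R^1\pi_*\cO_B$ and $R^2\pi_*\cO_B$ have finite support. Since
$\pi_*\cO_B=\cO_{\PP^3}$, the Leray spectral sequence gives
$H^2(B,\cO_B)\neq0$.

For any blow-up, $H^i(B,L^k)=H^i(\cI^k(ke))$ holds for large $k$. So
Proposition~\ref{prop:powers} gives \eqref{eq:vanishing} for large $k$, and this
implies \eqref{eq:push}. We conclude that $H^2(W,\cO_W)\neq0$.
\end{proof}

For an arbitrary polytope, the Wachspress map is given by the rational functions
\[
 \omega_v\;=\;\sum_\rho\frac{c_\rho}{\prod_{i\in\rho}\ell_i},
\]
one for each vertex $v$. Here $\rho$ runs over the maximal cones in a
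triangulation of the normal cone at $v$ without new rays, and $c_\rho$ is the
absolute determinant as before. The sum does not depend on the triangulation,
and the linear map $\xi(z)=\sum_v z_v\,(1,v)$ inverts the Wachspress map
\cite{War}.

\begin{lemma}\label{lem:octahedron}
For every octahedron $Q$ close to the regular one, the Wachspress variety
$W_Q\subset\PP^5$ is a complete intersection of two cubics.
\end{lemma}

\begin{proof}
Color the facets black and white, so that neighbors have different colors. A
vertex $v$ lies on two white facets, with forms $a_v,a'_v$, and on two black
facets, with forms $b_v,b'_v$. Triangulating the normal cone along its white
diagonal shows that $a_va'_v\omega_v$ is a linear combination of $1/b_v$ and
$1/b'_v$. So these six functions lie in a space of dimension four. They span it
for the regular octahedron, where the two coefficients are equal. Hence, for
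nearby $Q$, their linear relations $\sum\lambda_va_va'_v\omega_v=0$ form a
two-dimensional space that varies continuously. Each relation gives a cubic
\[
 \sum_v\lambda_v\,a_v(\xi(z))\,a'_v(\xi(z))\,z_v
\]
that vanishes on $W_Q$. Defining a reduced irreducible threefold is an open
condition on pairs of cubics. It therefore suffices to check this condition for
$Q=\{|x_1|+|x_2|+|x_3|\leq1\}$.

Let $z_{\pm i}$ be the coordinates of the two vertices on the $i$-th axis. We
write $\xi(z)=(x_0,\ldots,x_3)$, so that $x_i=z_i-z_{-i}$ for $i\geq1$. For
$i=1,2,3$ we put
\[
 t_i=x_0-z_i-z_{-i}\qquad\text{and}\qquad
 u_i=x_0^2+2x_i^2-(x_1^2+x_2^2+x_3^2).
\]
Then $x_1,x_2,x_3,t_1,t_2,t_3$ are coordinates on $\CC^6$, and
$t_1+t_2+t_3=2x_0$. Our relations say that the sum of $a_va'_vz_v$ over a pair
of opposite vertices is the same for all three pairs. For the $i$-th pair, this
sum equals $(x_0-t_i)u_i-2x_0x_i^2\pm2x_1x_2x_3$, with a sign independent of
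$i$. So the two cubic equations are
\begin{equation}\label{eq:cubics}
 t_1u_1\;=\;t_2u_2\;=\;t_3u_3 .
\end{equation}
We project their solution set to $x\in\CC^4$. Put $A=u_1u_2+u_1u_3+u_2u_3$. Over
$\{A\neq0\}$ the projection is an isomorphism of schemes. Over $\{A=0\}$ there
are three cases.
\begin{itemize}
\item If at most one $u_i$ vanishes, then $t$ is a multiple of
$(u_2u_3,u_1u_3,u_1u_2)$, which forces $x_0=0$. The base has dimension at most
two, and the fibers are lines.
\item If exactly two $u_i$ vanish, then the base has dimension two, and the
fibers are lines.
\item If all $u_i$ vanish, then the base has dimension one, and the fibers are
planes.
\end{itemize}
Each of these loci has dimension at most three, while every component of
\eqref{eq:cubics} has dimension at least four. Hence \eqref{eq:cubics} is an
irreducible complete intersection. It is generically reduced, and therefore
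reduced.
\end{proof}

\begin{theorem}
For every $d\geq4$ there is a non-simple type of $d$-polytopes with a nonempty
open set of realizations whose Wachspress varieties are not ACM.
\end{theorem}

\begin{proof}
Let $P$ be a realization of the prism over an octahedron, close to the regular
one. Let $Q$ be its bottom facet, and let $\ell_\pm$ be the forms of its top and
bottom. The other eight facets are triangular prisms. The lines spanned by the
three lateral edges of a triangular prism are pairwise coplanar but do not lie
in one plane. So they meet in a point of $\PP^4$. Adjacent prisms share two
lateral edges. Hence all eight lateral hyperplanes pass through one point $o$.

Let $\bar x$ denote the projection of $x$ from $o$ to the span of $Q$. Up to
constant factors, the Wachspress functions of $P$ are
$\omega^Q_v(\bar x)/\ell_\pm(x)$. The map
$x\mapsto(\bar x,(\ell_+:\ell_-))$ to $\PP^3\times\PP^1$ is dominant, because
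$\ell_+/\ell_-$ is not constant on a lateral edge. Thus $W$ is the Segre product
$W_Q\times\PP^1$. By Lemma~\ref{lem:octahedron}, the dualizing sheaf of $W_Q$ is
trivial, so $H^3(W_Q,\cO)\neq0$. The K\"unneth formula gives
$H^3(W,\cO_W)\neq0$. Since $\dim W=4$, the variety $W$ is not ACM.

For $d>4$ we take iterated pyramids. Consider a pyramid with apex $o$ over a
facet $P'$ with form $\ell$, and again write $\bar x$ for the projection from
$o$. Up to constants, its Wachspress functions are
$\omega_v^{P'}(\bar x)/\ell(x)$ and $\omega_o$, and the latter depends only on
$\bar x$. So its Wachspress variety is the cone over that of $P'$. The cone is
ACM if and only if its base is.
\end{proof}

\section{Outlook}\label{sec7}

Our results leave several questions open.

\medskip\noindent
{\bf Non-Simple $3$-Polytopes.}
We have not decided whether a general $3$-polytope of every non-simple type has
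an ACM Wachspress variety. Octahedra near the regular one do, by
Lemma~\ref{lem:octahedron}. Their coordinate rings have regularity four, so the
bound in Theorem~\ref{thm:acm} does not extend to them.

\medskip\noindent
{\bf Minimal Resolutions.}
The generators in Theorem~\ref{thm:equations} need not be minimal. For polygons,
all graded Betti numbers are known \cite{IS}. For general simple $3$-polytopes,
do they depend only on $n$ and $t$, as the Hilbert series does?

\medskip\noindent
{\bf Good Combinatorial Types.}
Products of simplices give Segre varieties, which are ACM in all dimensions. The
obstruction in Theorem~\ref{thm:six} comes from an induced subcomplex of
$\Delta$. The one in Theorem~\ref{thm:five} comes from the links of the edges of
an induced $4$-cycle. It would be useful to have a criterion in terms of
$\Delta$ that decides whether a general simple polytope of that type has an ACM
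Wachspress variety.

\end{document}
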